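\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The limit of $p$-harmonic functions as $p$ goes to $1$]{The limit of $p$-harmonic functions as $p$ goes to $1$: a selection principle and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

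\begin{abstract}
We study whether the whole family of solutions to
$$
\left\{\begin{array}{ll}
-\Delta_p u_p=0&\hbox{in }\Omega\,,\\
u_p=g&\hbox{on }\partial\Omega\,,
\end{array}\right.
$$
converges as $p\to1^+$ when the least gradient problem has several solutions. We prove that it does if $\Omega\subset\R^N$ is smooth and uniformly convex, $N\le7$, and $g$ is piecewise continuous or, for $N=2$, of bounded variation. For piecewise constant data we identify the limit through an entropy of its jumps. We also show that convergence fails in general, both for a two-valued datum on the disc and for a smooth datum on a smooth planar domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded smooth domain and let $u_p$ solve
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Div\left(|\nabla u_p|^{p-2}\nabla u_p\right)=0&\hbox{in }\Omega\,,\\
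u_p=g&\hbox{on }\partial\Omega\,.
\end{array}\right.
\end{equation}
Letting $p\to1^+$ in \eqref{P} is the standard way to solve the Dirichlet problem for the $1$-Laplacian, that is, the least gradient problem
\begin{equation}\label{LG}
\min\left\{\int_\Omega|Du|\ :\ u\in BV(\Omega),\ u=g\hbox{ on }\partial\Omega\right\}
\end{equation}
or its relaxed form. Compactness provides convergent subsequences. We ask whether the whole family converges and, if it does, which solution it chooses.

Problem \eqref{LG} has been tied to area-minimizing boundaries since \cite{BDG}. When $g$ is continuous and $\partial\Omega$ has positive mean curvature it has exactly one solution (\cite{SWZ}), and P.~Juutinen proved in \cite{Ju} that $u_p$ converges uniformly to it. In general the solution is not unique, as a discontinuous datum on the disc due to J.~Brothers shows (see \cite{MRS}). Accordingly, the general convergence results in \cite{Ju,MRS,KLLS} are stated along subsequences. Korte, Lahti, Li and Shanmugalingam, who deal with Lipschitz data in metric spaces, point out in \cite[Section 3]{KLLS} that convergence without extraction is not known. W.~G\'orny described in \cite{Go} how solutions may differ on convex domains with $N\le7$, and he singled out solutions of least norm by adding a penalization to the functional. Boundary derivatives of $u_p$ for two-valued data have recently been studied in \cite{PW}. To our knowledge, neither the limit of \eqref{P} in the presence of several solutions nor an example of divergence was available.

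\medskip
Our first result is that the whole family converges on uniformly convex domains with $N\le7$, for all piecewise continuous data and for all planar $BV$ data. No nondegeneracy is assumed. If $g$ is piecewise constant, the solutions of \eqref{LG} are described by their jumps $j_\Sigma$ across finitely many minimal hypersurfaces $\Sigma$. The limit first places its jumps on the most degenerate hypersurfaces, and then minimizes
$$
\sum_\Sigma|\Sigma|\,j_\Sigma\log\frac{j_\Sigma}{\omega_\Sigma}\,.
$$
For a strictly stable $\Sigma$, the weight $\omega_\Sigma$ is $\sqrt{2\pi}$ times the geometric mean of the solution to the singular problem
\begin{equation}\label{sing}
-\Delta_\Sigma\phi-|\mathrm{II}_\Sigma|^2\phi=\frac1\phi\quad\hbox{in }\Sigma\,,\qquad\phi=0\quad\hbox{on }\partial\Sigma\,.
\end{equation}

Our second result is that convergence may fail. It fails on the disc for a datum which belongs to $W^{s,1}$ for every $s<1$, so that $BV$ is sharp in this scale. It also fails for the $p$-capacitary potentials of a $C^\infty$ planar condenser. The latter example answers the question left open in \cite{KLLS} in the negative.

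\medskip
The main difficulty is that all solutions have the same energy at leading order. One needs a development in the sense of \cite{AB}, accurate up to $o(p-1)$. The closest results of this type concern exterior $p$-capacities. S.~Park found in \cite{Pa} a half-Gaussian layer, governed by a nonlinear Jacobi equation, at a strictly stable closed minimal boundary. R.~Zhang, N.~Zhang and B.~Zhu obtained in \cite[Theorem 1.5]{ZZZ} the expansion for convex polytopes, where the flat version of \eqref{sing} appears on each facet. In those problems the layer lies on a prescribed boundary. Here its position is the unknown: several hypersurfaces compete, they meet along their boundaries, and they may be degenerate. We handle this by applying a sharp stability inequality to each level set of $u_p$ separately, and then an entropy inequality on normal segments.

\medskip
Section \ref{prel} collects these tools and defines the weights. The results are stated in Section \ref{main}, and those on convergence are proved in Section \ref{proofs}. Section \ref{nonconvex} contains the smooth counterexample. In Section \ref{rem} we compute an explicit limit and build the counterexample on the disc.

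\section{Preliminaries}\label{prel}

\subsection{Notation}

Throughout the paper
$$
\e:=p-1\in(0,1)\,,\qquad L:=|\log\e|\,.
$$
The letters $c,C$ denote positive constants independent of $p$, and smooth means $C^\infty$. We write $|F|$ for the volume of a set and $|\Sigma|$ for the area of a hypersurface. Integrals on hypersurfaces are taken with respect to $\mathcal H^{N-1}$, and $\fint$ is the mean value. The perimeter of $F$ in $\Omega$ is $P(F;\Omega)$, and $P(F)=P(F;\R^N)$. For $BV$ functions we follow \cite{AFP,Gi}.

A datum $g$ is \emph{admissible} if it is bounded and it is the trace of a function in $W^{1,q}(\Omega)$ for some $q>1$. For $1<p\le q$, the solution $u_p=u_p^g$ of \eqref{P} is the unique minimizer of the $p$-energy, and we set $\cI_p:=\int_\Omega|\nabla u_p|^p\,dx$. By comparison, $\inf g\le u_p\le\sup g$ and
\begin{equation}\label{contr}
\|u_p^g-u_p^{\tilde g}\|_{L^\infty(\Omega)}\le\|g-\tilde g\|_{L^\infty(\partial\Omega)}\,.
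\end{equation}
For fixed $p$, the function $u_p$ varies continuously in $L^1$ with $g\in W^{1-1/p,p}(\partial\Omega)$, and also when domain and datum are moved by a diffeomorphism $C^1$-close to the identity.

\subsection{Minimal sets}

Except in Lemma \ref{cal} and Section \ref{nonconvex}, we assume that
\begin{equation}\label{H}\tag{H}
2\le N\le7\quad\hbox{and}\quad\Omega\subset\R^N\hbox{ is bounded, smooth and uniformly convex.}
\end{equation}
We call $A\subset\partial\Omega$ \emph{smooth} if, up to a null set, it is relatively open with smooth boundary (a finite union of arcs if $N=2$). For such a set let
$$
m(A):=\min_{F\subset\Omega}\left\{P(F;\Omega)+\int_{\partial\Omega}|\chi_F-\chi_A|\right\}\,,
$$
and let $\cE(A)$ be the set of minimizers. The functional is lower semicontinuous, so $\cE(A)$ is compact in $L^1$. Minimizers correspond to area-minimizing currents with boundary $\partial A$. The convex hull property, interior regularity (\cite{Gi}), boundary regularity (\cite{Al,HS}) and Hopf's lemma give the following classical statement.

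\begin{proposition}\label{reg}
If $E\in\cE(A)$, then $\chi_E$ has trace $\chi_A$. The closure of $\partial E\cap\Omega$ is a compact smooth embedded minimal hypersurface with boundary $\partial A$, and it meets $\partial\Omega$ transversally and only along $\partial A$.
\end{proposition}

The connected components of $\partial E\cap\Omega$, oriented by the outer normal $\nu$ of $E$, will be called the \emph{sheets} of $E$. They are finitely many and have disjoint closures. The next fact is also standard (compare \cite{SWZ,Go}).

\begin{lemma}\label{cross}
Let $A'\subset A$ be smooth, $E\in\cE(A)$ and $E'\in\cE(A')$. A sheet of $E$ and a sheet of $E'$ are either disjoint, or equal and equally oriented.
\end{lemma}
\begin{proof}
The inequality $|D\chi_{E\cap E'}|+|D\chi_{E\cup E'}|\le|D\chi_E|+|D\chi_{E'}|$ shows that $E\cap E'\in\cE(A')$ and $E\cup E'\in\cE(A)$, and hence it is an equality of measures. Comparing densities, a common point of the two sheets lies on $\partial(E\cap E')$. By the strong maximum principle, $E\cap E'$ agrees near this point with both $E$ and $E'$. So the intersection of the sheets is open and closed in each of them.
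\end{proof}

\subsection{Two inequalities}

The first one is a local version of the subcalibration argument of \cite{DM}. Notice that competitors are only required to be close in measure.

\begin{lemma}\label{cal}
Let $\Omega$ be a bounded smooth domain and let $E\subset\Omega$ have finite perimeter, with $\partial E\cap\Omega$ smooth. Let $W\supset\partial E\cap\Omega$ be compact and let $U\supset W$ be open. Let $z$ be a locally Lipschitz unit vector field on $U\cap\Omega$ with bounded divergence and $z=\nu$ on $\partial E\cap\Omega$. Set $H:=\Div z$ outside $E$ and $H:=-\Div z$ in $E$. For every $c>0$ there is $\eta>0$ such that
$$
P(F;\Omega)-P(E;\Omega)\ge\int_{(F\triangle E)\cap W}H\,dx+\frac c2\,|(F\triangle E)\setminus W|
$$
whenever $F$ has the same trace as $E$, $|F\triangle E|\le\eta$, and $H\ge c$ a.e. on $(F\triangle E)\cap U\setminus W$.
\end{lemma}
\begin{proof}
Let $G=F\triangle E$. Take $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ near $W$, and put $\psi=1-\zeta$. Since $\chi_F-\chi_E$ has zero trace, Green's formula (\cite{An}) for $\zeta z$ gives
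$$
\int_\Omega\zeta|D\chi_F|-P(E;\Omega)\ge\int_\Omega(\chi_F-\chi_E)\Div(\zeta z)\,dx\ge\int_{G\cap W}H\,dx+\int_{G\setminus W}(c\zeta-|\nabla\psi|)\,dx\,.
$$
As $\psi$ is smooth and nonnegative, $|\nabla\psi|\le C\sqrt\psi$. Thus $c\zeta-|\nabla\psi|\ge\frac c2+|\nabla\psi|-C\psi$. Moreover $\psi|D\chi_F|=\psi|D\chi_G|$, so it is enough to have
$$
C\int_G\psi\,dx\le\int_\Omega\psi|D\chi_G|+\int_G|\nabla\psi|\,dx\,.
$$
This holds if $|G|$ is small, by the H\"older and Sobolev inequalities for $\psi\chi_G$, which has zero trace.
\end{proof}

For $\delta\in(0,1]$ we use the nonnegative nondecreasing function $\Lambda_\delta(s):=s\log^+(s/\delta)$, $s\ge0$. From $s^\e\ge1+\e\log s$ one gets
\begin{equation}\label{sp}
s^p\ge s+\e\big(\Lambda_\delta(s)+s\log\delta-\delta\big)\,.
\end{equation}

\begin{lemma}\label{ent}
Let $v$ be absolutely continuous on $I=[y_-,y_+]\ni0$, and let $T\subset\R$ be a Borel set of measure $j\in(0,\infty)$. Given $0\le h\in L^1(I)$, set
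$$
V(y):=\Big|\int_0^yh\Big|\,,\qquad\Delta_t:=\{y>0:v(y)>t\}\cup\{y<0:v(y)\le t\}\,.
$$
Let $Z\ge\int_Ie^{-V/\e}dy$ and $\lambda:=1+\log\frac j{\delta Z}$. If $V(y_\pm)\ge\e\lambda$, then
$$
\frac1\e\int_T\int_{\Delta_t}h\,dy\,dt+\int_{\{v\in T\}}\Lambda_\delta(|v'|)\,dy\ge j\log\frac j{\delta Z}\,.
$$
\end{lemma}
\begin{proof}
Let $b=(\lambda-V/\e)^+$ and $t\in T$. Start from $0$ and move to the right if $v(0)>t$, to the left otherwise. Stop at the first point $Y$ where $v=t$, or at the end of $I$. The open interval between $0$ and $Y$ lies in $\Delta_t$, so in both cases
$$
\frac1\e\int_{\Delta_t}h\,dy+\sum_{v(y)=t}b(y)\ge\lambda\,.
$$
We integrate over $T$. By the area formula the sum contributes $\int_{\{v\in T\}}b|v'|\,dy$. Young's inequality $sb\le s\log(s/\delta)+\delta e^{b-1}$, used where $b>0$, bounds this term by $\int_{\{v\in T\}}\Lambda_\delta(|v'|)\,dy+\delta e^{\lambda-1}Z$. Finally $\delta e^{\lambda-1}Z=j$.
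\end{proof}

\subsection{Construction of the weights}\label{weights}

Let $\Sigma$ be a sheet of $E\in\cE(A)$. We extend it smoothly across $\partial\Omega$ and use normal coordinates $(x,y)\mapsto x+y\nu(x)$. The volume element is $\vartheta\,dy\,dx$ with $\vartheta=1+O(y)$, and $E=\Omega\cap\{y<0\}$ near $\overline\Sigma$.

Let $C^{2,\alpha}_0$ be the space of functions in $C^{2,\alpha}(\overline\Sigma)$ vanishing on $\partial\Sigma$. By transversality, the graph over $\Sigma$ of a small $w\in C^{2,\alpha}_0$ lies in $\Omega$. Hence its area $\mathcal A(w)$ is at least $|\Sigma|$. The $L^2(\Sigma)$-gradient $\mathcal M(w)$ of $\mathcal A$ is $\vartheta$ times the mean curvature of the graph. The area integrand is analytic in $(w,\nabla w)$, so $\mathcal M:C^{2,\alpha}_0\to C^{0,\alpha}$ is real analytic near $0$. Its differential at $0$ is $J=-\Delta_\Sigma-|\mathrm{II}_\Sigma|^2$, whose quadratic form $Q$ is nonnegative on $H^1_0(\Sigma)$. There are two cases. Either $\Sigma$ is \emph{strictly stable}, which means that $Q$ is coercive, and then $J$ obeys the maximum principle. Or $\Sigma$ is \emph{degenerate}, and $\ker J$ is spanned by a positive function.

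\begin{defin}\label{fol}
A \emph{foliation} of order $k\ge1$ at $\Sigma$ is an analytic curve $s\mapsto w_s\in C^{2,\alpha}_0$, defined near $0$, such that $w_0=0$ and, uniformly on $\Sigma$,
$$
\mathcal M(w_s)=\mu(s)\beta\,,\qquad\mu(s)=s^{2k-1}(1+O(s))\,,\qquad\partial_sw_s=\varphi\,(1+O(s))\,,\qquad\fint_\Sigma\beta\varphi=1\,.
$$
Here $\beta$ is smooth and positive on $\overline\Sigma$, and $\varphi$ is comparable to $\dist(\cdot,\partial\Sigma)$.
\end{defin}

Given a foliation, we define $\sigma(x,y)$ by $y=w_\sigma(x)$, and we set $h(x,y):=|\mu(\sigma)|\beta(x)$ and $V(x,y):=|\int_0^yh(x,r)\,dr|$. Integrating in $s$ we find
\begin{equation}\label{V}
V(x,w_s(x))=\beta\varphi\,\frac{s^{2k}}{2k}(1+O(s))\,,\qquad\mathcal A(w_s)-|\Sigma|=|\Sigma|\frac{s^{2k}}{2k}(1+O(s))\,.
\end{equation}

\begin{lemma}\label{stab}
Let a foliation be given at each sheet of $E\in\cE(A)$. There are $s_0,\eta,c>0$ such that the wedges $W_\Sigma:=\{|\sigma|\le s_0\}\subset\Omega$ are disjoint and
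$$
P(F;\Omega)-m(A)\ge\sum_\Sigma\iint_{(F\triangle E)\cap W_\Sigma}h\,dy\,dx+c\,\Big|(F\triangle E)\setminus\bigcup_\Sigma W_\Sigma\Big|
$$
for every $F$ with trace $\chi_A$ and $|F\triangle E|\le\eta$.
\end{lemma}
\begin{proof}
Fix $s_0$ so small that the wedges have disjoint closures. In $W_\Sigma$ let $z$ be the unit normal to the graphs of $w_s$, pointing towards increasing $y$. Extend $w_{\pm s_0}$ across $\partial\Sigma$ as $C^2$ functions. At nearby points of $\Omega\setminus W_\Sigma$ with $\pm y>0$, let $z$ be the unit normal to the hypersurfaces $y=w_{\pm s_0}(x)+\hbox{const}$.

The field $z$ is continuous and piecewise $C^1$, and $\Div z$ is the mean curvature of the leaves. Thus $H=h/\vartheta$ in $W_\Sigma$, in the notation of Lemma \ref{cal}. Since $\min\beta>0$, the function $H$ has a positive lower bound on the two extreme leaves. By continuity, it has one at the points of $\Omega\setminus W_\Sigma$ close to $\overline W_\Sigma$. Lemma \ref{cal} applies.
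\end{proof}

Finiteness of the set of minimizers goes back to \cite{To,Mo}. We recall the argument, which is a Lyapunov--Schmidt reduction (see also \cite{CES}), because it produces the foliations.

\begin{lemma}\label{finite}
The set $\cE(A)$ is finite. For every sheet $\Sigma$ and every smooth $\beta_0>0$ on $\overline\Sigma$ there is a foliation whose $\beta$ is a multiple of $\beta_0$.
\end{lemma}
\begin{proof}
We solve $\mathcal M(w)=\mu\beta_0$, $\int_\Sigma\beta_0w=s$ for $(w,\mu)\in C^{2,\alpha}_0\times\R$. The linearization at the origin is Fredholm of index zero. An element of its kernel satisfies $Q(w)=0$ and $\int\beta_0w=0$, so it vanishes. The analytic implicit function theorem gives a curve $(w_s,\mu(s))$, along which $\frac d{ds}\mathcal A(w_s)=\mu(s)$.

The function $\varphi=\partial_sw_s|_{s=0}$ satisfies $J\varphi=\mu'(0)\beta_0$ and $\int\beta_0\varphi=1$. If $\Sigma$ is strictly stable, then $\mu'(0)=Q(\varphi)>0$. If it is degenerate, testing with $\ker J$ gives $\mu'(0)=0$. In both cases $\varphi>0$, and it is comparable to $\dist(\cdot,\partial\Sigma)$ by Hopf's lemma. Hence $\partial_sw_s=\varphi(1+O(s))$. As $\mathcal A(w_s)\ge|\Sigma|$, either $\mu\equiv0$ or $\mu(s)=\mu_0s^{2k-1}(1+O(s))$ with $\mu_0>0$. In the second case we obtain a foliation after multiplying $s$ and $\beta_0$ by suitable positive constants.

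Suppose that $\cE(A)$ is infinite, and let $E$ have the largest volume among its non-isolated points. By Lemma \ref{stab}, some sheet of $E$ has no foliation, so $\mu\equiv0$ for that sheet. Replacing it by the graphs of $w_s$, $s>0$, gives non-isolated minimizers of larger volume, a contradiction. So $\cE(A)$ is finite, and then $\mu\equiv0$ never occurs.
\end{proof}

\begin{lemma}\label{width}
If $\Sigma$ is strictly stable, then all its foliations have order $k_\Sigma=1$, and \eqref{sing} has a unique positive solution $\phi_\Sigma\in H^1_0(\Sigma)$. If $\Sigma$ is degenerate, then all its foliations have the same order $k_\Sigma\ge2$ and the same function $\varphi=:\phi_\Sigma\in\ker J$. In both cases, for every $\delta>0$ there is a foliation with
\begin{equation}\label{delta}
\Big|\fint_\Sigma\log\frac\varphi{\phi_\Sigma}\Big|+\Big|\fint_\Sigma\log(\beta\varphi)\Big|\le\delta\,.
\end{equation}
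\end{lemma}
\begin{proof}
As above, $J\varphi=\mu'(0)\beta$ shows that $k=1$ exactly when $\Sigma$ is strictly stable. In this case we follow the scheme of \cite{BO}. Let $\phi_n\in C^\infty(\overline\Sigma)$ be the positive solution of
$$
J\phi_n=\beta_n:=\frac1{\phi_n+1/n}\quad\hbox{in }\Sigma\,,\qquad\phi_n=0\quad\hbox{on }\partial\Sigma\,,
$$
which exists by convex minimization. Testing with $\phi_n$ gives $Q(\phi_n)\le|\Sigma|$. Testing the difference of two equations with $(\phi_n-\phi_{n+1})^+$ shows that $\phi_n$ increases. The limit $\phi_\Sigma\in H_0^1(\Sigma)$ solves \eqref{sing}, and it is unique because $Q$ is coercive and $1/s$ decreases. Since $\phi_1\ge c\dist(\cdot,\partial\Sigma)$, dominated convergence gives $\log\phi_n\to\log\phi_\Sigma$ and $\log(\beta_n\phi_n)\to0$ in $L^1(\Sigma)$. The foliation associated with $\beta_n$ has $\beta=c_n\beta_n$ and $\varphi=c_n\phi_n$, where $c_n^{-2}=\fint\beta_n\phi_n\to1$. This proves \eqref{delta}.

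Now let $\Sigma$ be degenerate and take two foliations $w_s,\tilde w_s$. Then $\tilde\varphi=b\varphi$ for some constant $b>0$, so $\sigma=bs(1+O(s))$ on the graph of $\tilde w_s$. We apply Lemma \ref{stab} to the set obtained by replacing $\Sigma$ with this graph. By \eqref{V},
$$
\frac{s^{2\tilde k}}{2\tilde k}\ge\frac{(bs)^{2k}}{2k}(1+O(s))\,.
$$
The roles can be exchanged, whence $k=\tilde k$ and $b=1$. For \eqref{delta}, take $\beta_0=1/(\phi_\Sigma+1/n)$ with $n$ large.
\end{proof}

The \emph{weight} of $\Sigma$ is the positive number
\begin{equation}\label{omega}
\omega_\Sigma:=Z_{k_\Sigma}\exp\Big(\fint_\Sigma\log\phi_\Sigma\Big)\,,\qquad\hbox{where}\quad Z_k:=\int_\R e^{-r^{2k}/(2k)}\,dr\,.
\end{equation}

\section{Assumptions and main results}\label{main}

\begin{defin}
A \emph{step datum} is a function $g$ on $\partial\Omega$ with finitely many values such that every set $A_t:=\{g>t\}$ is smooth. A datum is \emph{regulated} if it is a limit of step data in $L^\infty(\partial\Omega)$.
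\end{defin}

We say that $g$ is \emph{piecewise continuous} if it is continuous outside a closed smooth embedded hypersurface $\Gamma$ of $\partial\Omega$, possibly disconnected, and has a finite limit from each side at every point of $\Gamma$.

\begin{proposition}\label{classes}
Assume \eqref{H}. Piecewise continuous data are regulated. If $N=2$, every $g\in BV(\partial\Omega)$ is admissible and regulated.
\end{proposition}

Here is the convergence theorem.

\begin{theorem}\label{conv}
Assume \eqref{H} and let $g$ be admissible and regulated. Then there is a solution $u_*$ of \eqref{LG} such that $u_p\to u_*$ in $L^r(\Omega)$ as $p\to1^+$, for every $r<\infty$.
\end{theorem}

For a step datum, let $\cK$ be the set of solutions of \eqref{LG} and let $m$ be the minimum value. Let $\mathcal F$ be the finite family of the sheets of all the sets in $\bigcup_t\cE(A_t)$. As we shall see, every $u\in\cK$ satisfies
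\begin{equation}\label{jumps}
Du=-\sum_{\Sigma\in\mathcal F}j_\Sigma(u)\,\nu\,\mathcal H^{N-1}|_\Sigma
\end{equation}
with constants $j_\Sigma(u)\ge0$. With the orders and weights of Section \ref{weights}, and $0\log0=0$, we define
$$
\cD(u):=\sum_{\Sigma\in\mathcal F}\frac{|\Sigma|\,j_\Sigma(u)}{2k_\Sigma}\,,\qquad
\cS(u):=\sum_{\Sigma\in\mathcal F}|\Sigma|\,j_\Sigma(u)\log\frac{j_\Sigma(u)}{\omega_\Sigma}\,.
$$

\begin{theorem}\label{select}
Assume \eqref{H} and let $g$ be a step datum. Then $u_p$ converges in $L^1(\Omega)$ to the unique $u_*\in\cK$ which minimizes $\cS$ among the minimizers of $\cD$. Moreover
\begin{equation}\label{exp}
\int_\Omega|\nabla u_p|^p\,dx=m+\cD(u_*)\,(p-1)\log\frac1{p-1}+\cS(u_*)\,(p-1)+o(p-1)\,.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{contr}, the map $g\mapsto u_*$ does not increase $L^\infty$ distances. Therefore Theorem \ref{select} determines the limit for every datum in Theorem \ref{conv}.
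\end{remark}

The last two results show that neither the assumption on the domain nor the one on the datum can be dropped.

\begin{theorem}\label{smoothce}
There are a bounded smooth domain $D\subset\R^2$ and a set $K\subset D$, union of two disjoint smooth convex bodies, with the following property. If $\Omega=D\setminus K$, $g=1$ on $\partial K$ and $g=0$ on $\partial D$, then $u_p$ has no limit in $L^1_{\rm loc}(\Omega)$ as $p\to1^+$.
\end{theorem}

\begin{theorem}\label{discce}
Let $\Omega$ be the unit disc. There is $g:\partial\Omega\to\{0,1\}$, belonging to $W^{1-1/p,p}$ for all $1<p<2$ and to $W^{s,1}$ for all $s<1$, such that $u_p$ has no limit in $L^1_{\rm loc}(\Omega)$ as $p\to1^+$.
\end{theorem}

\section{Proof of the convergence results}\label{proofs}

Until the proof of Theorem \ref{select} is complete, $g$ is a step datum, $t_0=\min g$, and integrals in $t$ are taken over $(t_0,\max g)$.

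\subsection{The set of solutions}

\begin{lemma}\label{K}
One has $m=\int m(A_t)\,dt$, and $\cK$ consists of the functions
\begin{equation}\label{v}
v=t_0+\int\chi_{E_t}\,dt\,,\qquad t\mapsto E_t\in\cE(A_t)\hbox{ measurable.}
\end{equation}
They satisfy \eqref{jumps} with $j_\Sigma(v)=|\{t:\Sigma\hbox{ is a sheet of }E_t\}|$, and $\sum|\Sigma|j_\Sigma(v)=m$. The set $\cK$ is a compact convex polytope, and exactly one $u_*\in\cK$ minimizes $\cS$ among the minimizers of $\cD$.
\end{lemma}
\begin{proof}
If $u\in BV(\Omega)$ has trace $g$, then $\chi_{\{u>t\}}$ has trace $\chi_{A_t}$ for a.e. $t$. By the coarea formula $\int|Du|\ge\int m(A_t)\,dt$, and equality forces $u$ to have the form \eqref{v}. Conversely, any function \eqref{v} has trace $g$ and total variation at most $\int m(A_t)\,dt$. By Lemmas \ref{cross} and \ref{finite}, $\mathcal F$ is a finite family of disjoint oriented hypersurfaces. This gives \eqref{jumps} and the description of $\cK$. Finally, $v\mapsto(j_\Sigma(v))_\Sigma$ is affine and injective, so $\cD$ is affine and $\cS$ is continuous and strictly convex on $\cK$.
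\end{proof}

In the next two proofs we fix $\delta\in(0,1)$ and, at each $\Sigma\in\mathcal F$, a foliation satisfying \eqref{delta}. We drop the index $\Sigma$ when no confusion arises.

\subsection{The estimate from above}

\begin{lemma}\label{upper}
The datum $g$ is admissible, and $\cI_p\le m+\e L\,\cD(u)+\e\,\cS(u)+o(\e)$ for every $u\in\cK$.
\end{lemma}
\begin{proof}
Given $\Sigma$, let $\theta$ be the probability density proportional to $e^{-r^{2k}/(2k)}\chi_{\{|r|<R\}}$. We take $R$ so large that
$$
\int_\R\theta\Big(\log\theta+\frac{r^{2k}}{2k}\Big)dr\le-\log Z_k+\delta\,.
$$
Put $\tau=\e^{1/(2k)}$ and
$$
\xi_\Sigma:=\int_{\sigma/\tau}^\infty\theta(r)\,dr-\chi_{\{\sigma<0\}}\quad\hbox{on }\{|\sigma|<R\tau\}\,,\qquad\xi_\Sigma:=0\quad\hbox{elsewhere.}
$$
This function has zero trace, since its support meets $\partial\Omega$ only in $\partial\Sigma$. Its only jump is a unit one across $\Sigma$, in the direction of $\nu$. Hence $\tilde u=u+\sum j_\Sigma(u)\xi_\Sigma$ has trace $g$ and no jumps, and $\nabla\tilde u=\sum j_\Sigma(u)\nabla\xi_\Sigma$.

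On the graph $\Sigma_s$ of $w_s$ one has $|\nabla\sigma|=(1+O(s))/\varphi$. By \eqref{V} and dominated convergence, uniformly for $|r|<R$,
$$
\int_{\Sigma_{\tau r}}|\nabla\sigma|^\e=|\Sigma|\Big(1+\e\frac{r^{2k}}{2k}-\e\fint_\Sigma\log\varphi\Big)+o(\e)\,.
$$
The coarea formula and \eqref{delta} then give, for $j=j_\Sigma(u)$,
$$
\int_\Omega|j\nabla\xi_\Sigma|^p\,dx=j^p\tau^{-\e}\int_\R\theta^p\int_{\Sigma_{\tau r}}|\nabla\sigma|^\e\,dr
\le|\Sigma|\,j\Big(1+\frac{\e L}{2k}+\e\log\frac j{\omega_\Sigma}+2\e\delta\Big)+o(\e)\,.
$$

It remains to control the overlaps. Fix $\rho>0$ and let $\Omega_\rho=\{x\in\Omega:\dist(x,\partial\Omega)<\rho\}$. For small $\e$ the supports of the functions $\xi_\Sigma$ are disjoint in $\Omega\setminus\Omega_\rho$. In $\Omega_\rho$ we use $|\sum_{i=1}^na_i|^p\le n^\e\sum|a_i|^p$, together with
$$
\int_{\Omega_\rho}|\nabla\xi_\Sigma|^p\,dx\le C\int_{\Sigma\cap\Omega_{2\rho}}\varphi^{-\e}\le C\sqrt\rho\,.
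$$
So the energy of $\tilde u$ exceeds the sum of the separate energies by at most $C\e\sqrt\rho$. We conclude by letting $\rho\to0$ and then $\delta\to0$.
\end{proof}

\subsection{The estimate from below}

\begin{lemma}\label{lower}
There are $v_p\in\cK$ such that $\|u_p-v_p\|_{L^1(\Omega)}\to0$ and
$$
\cI_p\ge m+\e L\,\cD(v_p)+\e\,\cS(v_p)+o(\e)\,.
$$
\end{lemma}
\begin{proof}
Let $F_t=\{u_p>t\}$ and $d(t)=P(F_t;\Omega)-m(A_t)$, which is nonnegative for a.e. $t$. From $s\le s^p+\e$, the coarea formula and Lemma \ref{upper},
\begin{equation}\label{deficit}
\int d(t)\,dt=\int_\Omega|\nabla u_p|\,dx-m\le C\e L\,.
\end{equation}
Let $E_t$ be the element of $\cE(A_t)$ closest to $F_t$ in measure (the first one in a fixed order, in case of a tie), and define $v_p$ by \eqref{v}. By compactness and lower semicontinuity, for every $\eta>0$ the condition $|F_t\triangle E_t|>\eta$ forces $d(t)\ge c(\eta)>0$. Therefore
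\begin{equation}\label{bad}
|\{t:|F_t\triangle E_t|>\eta\}|\le C(\eta)\,\e L\,,
\end{equation}
and in particular $\|u_p-v_p\|_{L^1(\Omega)}\to0$.

Integrating \eqref{sp} and using \eqref{deficit}, we have
\begin{equation}\label{R}
\frac{\cI_p-m}\e\ge\mathcal R+m\log\delta-\delta|\Omega|+o(1)\,,\qquad
\mathcal R:=\frac1\e\int d(t)\,dt+\int_\Omega\Lambda_\delta(|\nabla u_p|)\,dx\,.
\end{equation}
We now split $\mathcal R$ among the sheets. Fix $\eta$ so that Lemma \ref{stab} holds for all the finitely many minimal sets involved, and let
$$
T_\Sigma:=\{t:|F_t\triangle E_t|\le\eta\hbox{ and }\Sigma\hbox{ is a sheet of }E_t\}\,.
$$
By \eqref{bad}, $|T_\Sigma|=j_\Sigma(v_p)+O(\e L)$. Consider the thin wedges $W'_\Sigma=\{|\sigma|\le L^{-2}\}$ and their normal segments $I_x$, $x\in\Sigma$. These wedges may overlap, but the sets $W'_\Sigma\cap\{u_p\in T_\Sigma\}$ do not. Indeed, if $t\in T_\Sigma\cap T_{\Sigma'}$, then $\Sigma$ and $\Sigma'$ are sheets of the same set $E_t$. For a.e. $x$ the function $u_p(x,\cdot)$ is absolutely continuous on $I_x$, and for $t\in T_\Sigma$ the slice of $F_t\triangle E_t$ is the set $\Delta_t$ of Lemma \ref{ent}. Since $\vartheta\ge1-CL^{-2}$ on $W'_\Sigma$, Lemma \ref{stab} yields
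\begin{equation}\label{slices}
\mathcal R\ge(1-CL^{-2})\sum_{\Sigma\in\mathcal F}\int_\Sigma\left[\frac1\e\int_{T_\Sigma}\int_{\Delta_t}h\,dy\,dt+\int_{I_x\cap\{u_p\in T_\Sigma\}}\Lambda_\delta(|\partial_yu_p|)\,dy\right]dx\,.
\end{equation}

The bracket is nonnegative, and we discard the set $\{\varphi<\sqrt\e\}$, which has area $O(\sqrt\e)$. By \eqref{V} and the substitution $y=w_s(x)$,
$$
\int_{I_x}e^{-V/\e}\,dy\le Z(x):=(1+CL^{-2})\,Z_k\,\varphi\Big(\frac\e{\beta\varphi}\Big)^{\frac1{2k}}\,.
$$
On $\{\varphi\ge\sqrt\e\}$ we have $|\log Z|\le CL$, while $V\ge c\sqrt\e\,L^{-4k}$ at the endpoints of $I_x$. So Lemma \ref{ent} applies for small $\e$, and the bracket is at least $|T_\Sigma|\log\frac{|T_\Sigma|}{\delta Z(x)}$. Its integral is then bounded from below by
$$
|\Sigma|\,j\Big(\frac L{2k}+\log\frac j{\delta Z_k}-\fint_\Sigma\log\varphi+\frac1{2k}\fint_\Sigma\log(\beta\varphi)\Big)+o(1)\,,\qquad j=j_\Sigma(v_p)\,.
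$$
This quantity is $O(L)$, so the factor $1-CL^{-2}$ only costs $o(1)$. We sum over $\Sigma$ and use \eqref{delta}. Since $\sum|\Sigma|j_\Sigma=m$, the terms in $\log\delta$ cancel in \eqref{R}, and we obtain
$$
\frac{\cI_p-m}\e\ge L\,\cD(v_p)+\cS(v_p)-\delta(m+|\Omega|)+o(1)\,.
$$
As $v_p$ does not depend on $\delta$, the lemma follows.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{select}]
Lemma \ref{upper} with $u=u_*$ and Lemma \ref{lower} give
$$
L\big(\cD(v_p)-\cD(u_*)\big)+\cS(v_p)-\cS(u_*)\le o(1)\,.
$$
The first term is nonnegative and $\cS$ is bounded on $\cK$. Hence every cluster point $v$ of $v_p$ minimizes $\cD$ and satisfies $\cS(v)\le\cS(u_*)$, so that $v=u_*$. Thus $v_p$ and $u_p$ converge to $u_*$, and the two lemmas yield \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $g_n\to g$ in $L^\infty$, with $g_n$ step data. By \eqref{contr} and Theorem \ref{select}, $u_p^g$ is Cauchy in $L^1(\Omega)$ as $p\to1^+$. Being bounded, it converges in every $L^r(\Omega)$ to some $u_*$. Lower semicontinuity and minimality give $\int|Du_*|\le\int|\nabla v|\,dx$ for every $v\in W^{1,q}(\Omega)$ with trace $g$. The infimum of the right hand side is the infimum in \eqref{LG}, by the usual approximation of $BV$ functions with fixed trace. Finally $\|u_*-u_*^{g_n}\|_{L^\infty}\le\|g-g_n\|_{L^\infty}$, so $u_*$ has trace $g$.
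\end{proof}

\begin{proof}[Proof of Proposition \ref{classes}]
On a closed curve, $BV\subset W^{1-1/q,q}$ for $q<2$, and functions with one-sided limits are uniform limits of step functions. This settles the case $N=2$.

Let $g$ be piecewise continuous. It is enough to find, for any $t<t'$, a smooth set $A$ with $\{g\ge t'\}\subset A\subset\{g>t\}$ outside $\Gamma$. Indeed, let $t_i=t_0+i\eta$ with $t_0<\inf g$, and let $A^i$ correspond to $(t_i,t_{i+1})$. These sets are nested, and $t_0+\eta\sum_{i\ge0}\chi_{A^i}$ is a step datum within $\eta$ of $g$.

Let $G^+$ and $G^-$ be the closures of $\{g\ge t'\}\setminus\Gamma$ and $\{g\le t\}\setminus\Gamma$. A point of $G^+\cap G^-$ lies on $\Gamma$, and there one limit of $g$ is at least $t'$ and the other is at most $t$. So on a neighbourhood $U$ of $G^+\cap G^-$ we can choose a signed distance $\psi_0$ from $\Gamma$ with $\pm\psi_0\ge0$ on $G^\pm\cap U$. Take $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ near $G^+\cap G^-$, and a smooth $\psi_1$ equal to $\pm1$ on $G^\pm\cap\{\zeta<1\}$. Let $s\in(-1,1)$ be a regular value of $\psi_1+\zeta\psi_0/(1-\zeta)$ on $\{\zeta<1\}$, and set
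$$
\psi:=\zeta\psi_0+(1-\zeta)(\psi_1-s)\,.
$$
On $\{\zeta=1\}$ one has $\nabla\psi=\nabla\psi_0\ne0$, so $0$ is a regular value of $\psi$. Moreover $\pm\psi>0$ on $G^\pm\setminus\Gamma$. We take $A=\{\psi>0\}$.
\end{proof}

\section{The case of a nonconvex domain}\label{nonconvex}

In this section we prove Theorem \ref{smoothce}. Minimal curves may now run along $\partial\Omega$. The transition layer has width $\e$ where they bend and width $\sqrt\e$ where they are straight. An arbitrarily small bending of a straight piece can therefore reverse the selection. We reverse it infinitely many times, in the spirit of the examples of divergence of Gibbs measures at zero temperature (\cite{ER}).

\subsection{A family of condensers}

Let $\mathcal C$ be the class of smooth even convex functions on $\R$ with $f(t)=|t|$ for $|t|\ge2$. We denote by $\ell(f)$ the length of the graph of $f$ over $(-2,2)$, and by $\ell_+(f)$ its length over $\{f''>0\}$. A pair $f_0,f_1\in\mathcal C$ is \emph{balanced} if
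$$
\ell(f_0)=\ell(f_1)\,,\qquad f_0(t)=|t|\ \hbox{ for }|t|\ge1\,,\qquad f_1(1)>1\,.
$$

Fix a convex body $B^+\subset\{x_1\ge|x_2|\}$ which is symmetric in $x_2$ and agrees with this cone in $\{x_1\le3\}$. We take its boundary smooth away from the origin, with positive curvature in $\{x_1>3\}$. Let $B=B^+\cup(-B^+)$ and $a=\max_Bx_1$. For a balanced pair we set
$$
K:=B\cap\{|x_1|\ge f_1(x_2)\}\,,\qquad M:=B\cup\{|x_1|\le1,\ |x_2|\le f_0(x_1)\}\,.
$$
Thus $K$ consists of two smooth convex bodies, $M\supset K$ is a smooth dumbbell, and $P(K)=P(M)=:m$.

We call a set \emph{symmetric} if its vertical sections are intervals centred on the $x_1$-axis. Let $D$ be a bounded smooth symmetric domain which equals $\{|x_2|<f_0(x_1)\}$ in the strip $|x_1|\le1$ and contains $M\cap\{|x_1|>1\}$. Its part outside the strip is fixed once and for all. Since $f_1(t)>|t|$ on $[-1,1]$, we have $K\subset D$. We extend $u_p$ by $1$ on $K$ and by $0$ outside $D$. Steiner symmetrization does not increase the energy, so by uniqueness the sets $\{u_p>t\}$ are symmetric. We write $\kappa$ for the curvature of $\partial K$ or $\partial M$, taken positive on convex arcs.

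\begin{lemma}\label{two}
If $G$ is symmetric and $K\subset G\subset\overline D$, then $P(G)\ge m$. Equality holds only for $G=K$ and $G=M$, up to null sets.
\end{lemma}
\begin{proof}
Write $G=\{|x_2|<q(x_1)\}$ with $q\in BV(\R)$, and $M=\{|x_1|\le a,\ |x_2|\le f(x_1)\}$. Recall that intersecting with a convex set lowers the perimeter, strictly unless only a null set is removed.

Suppose that $q$ vanishes on a subset of $(-a,a)$ of positive measure. Then $G$ can be cut at no cost along a vertical line separating the two components of $K$. Hence $P(G)\ge P(K)$, with equality only if $G=K$.

Otherwise we may assume $G\subset\{|x_1|\le a\}$. The function $\theta=f'/\sqrt{1+f'^2}$ satisfies $\theta'=-\kappa$ and $\theta(\pm a)=\mp1$. Convexity and an integration by parts give
$$
\frac{P(G)}2=\int_{(-a,a)}\sqrt{1+|Dq|^2}+q(a^-)+q(-a^+)\ge\frac m2+\int_{-a}^a\kappa\,(q-f)\,dx_1\,.
$$
Where $\kappa>0$ the curve $\partial M$ lies on $\partial K$, so $q\ge f$. Where $\kappa<0$ it lies on $\partial D$, so $q\le f$. Thus $P(G)\ge m$. In case of equality $q-f$ is constant by strict convexity, and it vanishes where $\kappa\ne0$.
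\end{proof}

\begin{proposition}\label{choice}
Let $(f_0,f_1)$ be balanced, and let each $\{f_i''>0\}$ be a finite union of intervals. If $\ell_+(f_1)<\ell_+(f_0)$, then $u_p\to\chi_K$ in $L^1$. If $\ell_+(f_0)<\ell_+(f_1)$, then $u_p\to\chi_M$ in $L^1$.
\end{proposition}
\begin{proof}
For $E\in\{K,M\}$ we use normal coordinates $(x,y)$ along $\partial E$, with $x$ the arclength. Set
$$
\gamma(E):=\tfrac12\big(m+\mathcal H^1(\partial E\cap\{\kappa\ne0\})\big)\,,\qquad\hbox{so that}\quad\gamma(M)-\gamma(K)=\ell_+(f_0)-\ell_+(f_1)\,.
$$

We first bound $\cI_p$ from above. On $\partial E$ take a smooth $\psi\ge0$ which is positive exactly in the interior of $\{\kappa=0\}$. Take also a smooth $\alpha$ with values in $[0,1]$, equal to $0$ near $\partial E\cap K$ and to $1$ near $\partial E\cap\partial D$. Since $\kappa\psi=0$, the curves
$$
y=(r-\alpha(x))\big(\e+\sqrt\e\,\psi(x)\big)\,,\qquad0\le r\le1\,,
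$$
have length $m+O(\e)$. Consider the function equal to $1-r$ on these curves, to $1$ on their inner side and to $0$ on their outer side. For small $\e$ it equals $1$ on $K$ and $0$ outside $D$, by the choice of $\alpha$. Its gradient is at most $2/(\e+\sqrt\e\psi)$. By the coarea formula and dominated convergence,
\begin{equation}\label{up2}
\cI_p\le m+O(\e)+(1+o(1))\,\e\int_{\partial E}\log\frac2{\e+\sqrt\e\,\psi}=m+\e L\,(\gamma(E)+o(1))\,.
\end{equation}

Next we need a substitute for Lemma \ref{stab}. No component of $\partial E$ is contained in $\{\kappa=0\}$, so there is a smooth $b$ on $\partial E$ with $b'>0$ on this set. Multiplying $b$ by a small constant, we have $b'>b^2$ there. With $\mathbf t$ the unit tangent, the field $z=\cos(yb)\,\nu+\sin(yb)\,\mathbf t$ satisfies
$$
\Div z=\frac{(\kappa+yb')\cos(yb)}{1+\kappa y}-b\sin(yb)=\kappa+y\,(b'-b^2-\kappa^2)+O(y^2)\,.
$$
Convex arcs of $\partial E$ lie on $\partial K$ and concave arcs lie on $\partial D$. Hence $y\kappa\ge0$ at the points of $\Omega$ in a small tube $\{|y|<2y_0\}$, and at these points $\operatorname{sgn}(y)\Div z\ge c(|\kappa|+|y|)$. We apply Lemma \ref{cal} in a large disc, with $W=\{|y|\le y_0\}$. It gives $\eta>0$ such that, if $K\subset G\subset\overline D$ and $|G\triangle E|\le\eta$,
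\begin{equation}\label{stab2}
P(G)-m\ge\iint_{(G\triangle E)\cap W}h\,dy\,dx\,,\qquad h:=c\,(|\kappa|+|y|)\,.
\end{equation}

We now follow the proof of Lemma \ref{lower} with $\delta=1$ and $d(t)=P(\{u_p>t\})-m$. Take $\eta<|M\setminus K|/2$. Let $T_E$ be the set of $t\in(0,1)$ with $|\{u_p>t\}\triangle E|\le\eta$, and let $j_E=|T_E|$. The sets $T_K$ and $T_M$ are disjoint. Estimate \eqref{up2} gives \eqref{deficit}, and then Lemma \ref{two} and compactness give
$$
j_K+j_M\to1\,,\qquad\|u_p-j_K\chi_K-j_M\chi_M\|_{L^1}\to0\,.
$$
By \eqref{stab2}, inequality \eqref{slices} holds with $\partial K,\partial M$ in place of the sheets and $I_x=[-L^{-2},L^{-2}]$. Lemma \ref{ent} applies with $Z=C\e/(|\kappa|+\sqrt\e)$, because $V\ge cL^{-4}$ at the endpoints. Therefore
$$
\frac{\cI_p-m}\e\ge(1-CL^{-2})\sum_E\int_{\partial E}j_E\log\frac{j_E(|\kappa|+\sqrt\e)}{C\e}-C=L\big(j_K\gamma(K)+j_M\gamma(M)+o(1)\big)\,.
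$$
Comparing with \eqref{up2}, we get $j_E\to0$ for the set $E$ with the larger $\gamma$.
\end{proof}

\subsection{Reversing the selection}

\begin{lemma}\label{bend}
Let $f\in\mathcal C$ and let $U=-U$ be open, with $\{f''>0\}\subset U\subset(-2,2)$. There is $\tilde f\in\mathcal C$, arbitrarily close to $f$ in $C^\infty$, with $\ell(\tilde f)=\ell(f)$ and $\{\tilde f''>0\}=U$.
\end{lemma}
\begin{proof}
Let $e\in\mathcal C$ be the convolution of $|t|$ with a smooth even probability density which is positive exactly on $U$. Let $\xi\in C_c^\infty(\{f''>0\})$ be even, nonnegative and not zero. Put $\tilde f=(1-s)f+se+s'\xi$. The first variation of $\ell$ at $f$ in the direction $\xi$ does not vanish. So for small $s>0$ the implicit function theorem gives $s'=O(s)$ with $\ell(\tilde f)=\ell(f)$, and the other properties are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothce}]
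Consider the balanced pairs such that $\ell_+(f_0),\ell_+(f_1)<2$ and, for some $a_0,a_1\in(0,1)$,
$$
\{f_0''>0\}=(-a_0,a_0)\,,\qquad\{f_1''>0\}=(-a_1,a_1)\cup\{\tfrac74<|t|<2\}\,.
$$
One such pair is obtained by taking any $f_0$ with $a_0=\frac14$, and deriving $f_1$ from it by Lemma \ref{bend} with $a_1=\frac14$. Indeed $|f_i'|\le1$, so $\ell_+(f_i)\le\sqrt2$.

The graph of $f_i$ over $(-1,1)$ has length at least $2$. Hence, by enlarging $a_i$ and using Lemma \ref{bend}, we can achieve $\ell_+(f_{1-i})<\ell_+(f_i)<2$. This works for either value of $i$, stays within the class, and requires only an arbitrarily small smooth perturbation.

Fix a closed disc centred at the origin and contained in the interior of $M\setminus K$, and let $\langle u\rangle$ be the mean value on it. By Proposition \ref{choice} we can construct inductively pairs $(f_0^n,f_1^n)$ and exponents $p_n<1+\frac1n$ such that the potential of the $n$-th condenser satisfies
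$$
\langle u_{p_n}\rangle<\tfrac14\quad\hbox{for odd }n\,,\qquad\langle u_{p_n}\rangle>\tfrac34\quad\hbox{for even }n\,.
$$
We take the $(n+1)$-th perturbation smaller than $2^{-n}$ in $C^n$, and so small that it changes $\langle u_{p_1}\rangle,\dots,\langle u_{p_n}\rangle$ by less than $2^{-n}/12$. We also keep $f_1^n(1)$ bounded away from $1$, and the disc inside $M\setminus K$. The pairs converge in $C^\infty$ to a balanced pair. For its condenser, $\langle u_{p_n}\rangle\le\frac13$ for odd $n$ and $\langle u_{p_n}\rangle\ge\frac23$ for even $n$.
\end{proof}

\section{Remarks and examples}\label{rem}

\subsection{The case $N\ge8$}

The bound on the dimension was used only in Proposition \ref{reg}. So Theorem \ref{select} holds in any dimension, provided that the sets in $\bigcup_t\cE(A_t)$ have no singular points. We do not know whether $u_p$ converges for every step datum when singular minimizers occur.

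\subsection{The strictly stable case}

If all sheets are strictly stable, then $\cD\equiv m/2$ and $u_*$ minimizes $\cS$ on the whole of $\cK$. Since $s\log s$ has slope $-\infty$ at $0$, the limit then jumps across every sheet in $\mathcal F$.

This always happens for $N=2$, where the sheets are chords and \eqref{sing} reads $-\phi''=1/\phi$. By scaling, $\omega_\Sigma$ is a universal multiple of $|\Sigma|$. Up to an additive constant we thus have
\begin{equation}\label{plane}
\cS(u)=\sum_\Sigma|\Sigma|\,j_\Sigma(u)\log\frac{j_\Sigma(u)}{|\Sigma|}\,.
\end{equation}

\begin{example}
Inscribe in $\Omega\subset\R^2$ a quadrilateral whose consecutive sides have lengths $a,b,c,d$, with $a+c=b+d=\ell$. Let $g=1$ on the arcs cut off by the sides $a,c$, and $g=0$ on the other two. The solutions of \eqref{LG} agree with $g$ on the four caps and take any value $\lambda\in[0,1]$ on the quadrilateral. Minimizing \eqref{plane}, we find that $u_p$ selects
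$$
\lambda=\frac{(b^bd^d)^{1/\ell}}{(a^ac^c)^{1/\ell}+(b^bd^d)^{1/\ell}}\,.
$$
\end{example}

\subsection{Divergence on the disc}

Formula \eqref{plane} favours a jump that can be shared among many chords. This is the mechanism behind the last result.

\begin{proof}[Proof of Theorem \ref{discce}]
Let $X_0,O,X_0',O'$ be the consecutive vertices of an inscribed square. We start with $g=1$ on the arcs $X_0O$ and $X_0'O'$, and $g=0$ elsewhere.

A \emph{fan} of size $n$ is a sequence of points $X_0,Y_1,X_1,\dots,Y_n,X_n$, ordered from $X_0$ towards $O$, such that the arc $X_{i-1}X_i$ has length at most $2^{-i}/10$ and
\begin{equation}\label{balance}
|OX_{i-1}|+|Y_iX_i|=|OX_i|+|X_{i-1}Y_i|\,.
\end{equation}
However close $X_i$ is to $X_{i-1}$, a point $Y_i$ satisfying \eqref{balance} exists by the intermediate value theorem. We change $g$ to $0$ on the arcs $Y_iX_i$. In the same way we build a fan of size $n'$ from $X_0'$ towards $O$, and we change $g$ to $1$ on the arcs $Y_i'X_i'$.

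\medskip
Let us determine $\cK$ for this step datum. The convex hull of all the points is tiled by the square and the quadrilaterals $OX_{i-1}Y_iX_i$ and $OX_{i-1}'Y_i'X_i'$. Call the points $X_i,X_i'$ positive and the others negative. Signs alternate on the circle and on every tile, so the chords bounding a minimal set match positive with negative points.

We argue by duality, as is customary in the plane (see \cite{GRS}). By \eqref{balance} we can define, one tile after another, a function $\pi$ on the vertices with $\pi(X)-\pi(Y)=|XY|$ on every side, $X$ being the positive end. It is $1$-Lipschitz on the vertices of each tile, by the triangle inequality. Its $1$-Lipschitz extensions to the tiles are affine on the sides, so they glue to a $1$-Lipschitz function on the hull. It follows that every matching made of sides has minimal length.

Consider the functions which agree with $g$ on the caps and are constant on the tiles, with value $\lambda$ on the square and values $\lambda_i$, $\lambda_i'$ on the two fans, where
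\begin{equation}\label{chain}
0\le\lambda'_{n'}\le\dots\le\lambda_1'\le\lambda\le\lambda_1\le\dots\le\lambda_n\le1\,.
\end{equation}
Their superlevel sets are bounded by matchings made of sides. So they belong to $\cK$, and every side is a sheet. Any other chord joining points of opposite signs crosses a side, and by Lemma \ref{cross} it is not a sheet. In view of \eqref{jumps}, $\cK$ is exactly the family \eqref{chain}.

\medskip
Now fix the second fan, and truncate an infinite first fan at size $n$. Let $j_i$ be the jump across $OX_i$, so that $\sum_{i=0}^nj_i=1-\lambda$. Note that $\sqrt2-\frac1{10}\le|OX_i|\le\sqrt2$. The lengths of the short sides decay geometrically, hence \eqref{plane} gives
$$
\cS=\sum_{i=0}^n|OX_i|\,j_i\log j_i+O(1)\,,
$$
uniformly in $n$ and on $\cK$. By Jensen's inequality, $\cS\ge-\sqrt2\,(1-\lambda)\log(n+1)-C$. The choice $\lambda=0$, $j_i=\frac1{n+1}$ gives $\cS\le-(\sqrt2-\frac1{10})\log(n+1)+C$. So the limit given by Theorem \ref{select} has $\lambda<\frac14$ when $n$ is large. Symmetrically, it has $\lambda>\frac34$ when the first fan is fixed and $n'$ is large.

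\medskip
We prolong the two fans in turn. After the $l$-th prolongation we choose $p_l<1+\frac1l$ so that the mean of $u_{p_l}$ on the square is below $\frac14$ for odd $l$ and above $\frac34$ for even $l$. For an arc $I$, $1<p<2$ and $0<s<1$, one has
\begin{equation}\label{arc}
\|\chi_I\|_{W^{1-1/p,p}}\le C(p)\,|I|^{\frac{2-p}p}\,,\qquad\|\chi_I\|_{W^{s,1}}\le C(s)\,|I|^{1-s}\,.
\end{equation}
Hence the next infinite continuation can be taken so short that each of its truncations changes the means of $u_{p_1},\dots,u_{p_l}$ by less than $2^{-l}/12$. By \eqref{arc} the data converge, in all the spaces of the statement, to a two-valued function $g$. For this datum the mean of $u_{p_l}$ on the square is at most $\frac13$ for odd $l$ and at least $\frac23$ for even $l$.
\end{proof}

\end{document}
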